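\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\ucd}{\underline{\operatorname{cd}}\,}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\mX}{\mathfrak X}
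\newcommand{\LHF}{\mathbf{LH}\mathfrak F}
\newcommand{\LHX}{\mathbf{LH}^{\mathfrak X}\mathfrak X}

\title[Families of virtually polycyclic subgroups]{Kropholler's hierarchy and classifying spaces for families of virtually polycyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nucinkis and Petrosyan proved that a group of type Bredon-$\FP_\infty$ has a finite dimensional model for $E_\cF G$ if it lies in a Bredon version of Kropholler's hierarchy. For families of virtually polycyclic subgroups we show that Kropholler's original class $\LHF$ suffices, and that type Bredon-$\FP_\infty$ can be weakened to type $\FP_\infty$ together with type Bredon-$\FP_1$. The only further condition on the family is the one forced by Smith theory. In particular, the result applies to the family of virtually cyclic subgroups.
\end{abstract}

\maketitle

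\section{Introduction}

Given a family $\cF$ of subgroups of a group $G$, one would like to know when the classifying space $E_\cF G$ has a finite dimensional model. For the family of finite subgroups there is a very general answer. Building on \cite{K}, Kropholler and Mislin \cite[Theorem A]{KM} proved that every $\LHF$-group of type $\FP_\infty$ has a finite dimensional model for $\underline EG$. For the family of virtually cyclic subgroups, most results concern particular classes, such as hyperbolic groups \cite{JPL}, virtually polycyclic groups \cite{LW} and elementary amenable groups of finite Hirsch length \cite{DP}.

Recall that $\mathbf H\mathfrak F$ is the smallest class that contains the finite groups and contains every group acting on a finite dimensional contractible complex with stabilisers in $\mathbf H\mathfrak F$. A group lies in $\LHF$ if its finitely generated subgroups lie in $\mathbf H\mathfrak F$. This class is closed under extensions. It contains all linear groups, all elementary amenable groups and all groups of finite cohomological dimension.

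For a subgroup closed class $\mX$, Dembegioti, Petrosyan and Talelli \cite{DPT} defined a variant $\LHX$. It starts from $\mX$ and allows only actions in which every $\mX$-subgroup has a contractible fixed set. Nucinkis and Petrosyan \cite[Theorem A]{NP} showed that an $\LHX$-group of type Bredon-$\FP_\infty$ for the family of its $\mX$-subgroups has a finite dimensional classifying space for that family. Membership of $\LHX$ is hard to verify, however. When $\mX$ is the class of virtually cyclic groups, \cite{NP} leaves open whether $\LHX$ is closed under extensions and whether it contains the elementary amenable groups.

We remove the condition on fixed sets, and most of the Bredon finiteness condition, for all families of virtually polycyclic subgroups. Call $\cF$ a \emph{Smith family} if a subgroup of $G$ lies in $\cF$ whenever it has a normal subgroup of prime index that lies in $\cF$. This is necessary for a finite dimensional model to exist (Lemma~\ref{smith}). The finite subgroups form a Smith family, as do the virtually cyclic subgroups and the finitely generated virtually abelian subgroups.

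\begin{thmA}
Let $G$ be an $\LHF$-group and let $\cF$ be a Smith family of virtually polycyclic subgroups of $G$. Suppose that $G$ is of type $\FP_\infty$ and of type Bredon-$\FP_1$; both hold if $G$ is of type Bredon-$\FP_\infty$. Then $G$ has a finite dimensional model for $E_\cF G$.
\end{thmA}

This contains the theorem of Nucinkis and Petrosyan for every class $\mX$ of virtually polycyclic groups (Remark~\ref{compare}), including the two classes on which they focus, the finite and the virtually cyclic groups. Their theorem allows other classes too, but Theorem A is false for arbitrary families (Example~\ref{thompson}). We deduce Theorem A from the Kropholler--Mislin theorem and the following characterisation, which involves no hierarchy.

\begin{thmB}
Let $\cF$ be a family of virtually polycyclic subgroups of a group $G$ of type Bredon-$\FP_1$. Then $G$ has a finite dimensional model for $E_\cF G$ if and only if $\cF$ is a Smith family and $G$ has a finite dimensional model for $\underline EG$.
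\end{thmB}

The finiteness hypothesis in Theorem B is optimal: the statement fails for groups of type Bredon-$\FP_0$ (Example~\ref{fpzero}).

We do not use complete cohomology. Following L\"uck and Weiermann \cite{LW}, we reduce to commensurators. Actions on buildings, in the spirit of \cite{AS}, reduce further to quotients by abelian normal subgroups. There is no evident reason for these quotients to lie in $\LHF$, and bounding their dimension is the main step, carried out in Sections 3 and 4. Type Bredon-$\FP_1$ serves to confine their torsion to a fixed finite set of primes.

\section{Background on Bredon cohomology}

A family is a non-empty collection of subgroups closed under conjugation and under passing to subgroups. For $L\le G$, the members of $\cF$ contained in $L$ form the family $\cF\cap L$. In all actions on complexes, the stabiliser of a cell fixes it pointwise.

A Bredon module is a contravariant functor from the category of orbits $G/K$, $K\in\cF$, to abelian groups; see \cite{L1}. The projective dimension of the constant module $\Z_\cF$ is denoted by $\cd_\cF G$, or by $\ucd G$ for the family of finite subgroups. It is a lower bound for the dimension of a model for $E_\cF G$, and there is a model of dimension at most $\max\{3,\cd_\cF G\}$ by \cite[Theorem 0.1]{LM}. The group $G$ is of type Bredon-$\FP_n$ if $\Z_\cF$ has a free resolution that is finitely generated in degrees at most $n$.

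If $\cG\subseteq\cF$, then extension by zero from $\cG$ to $\cF$ is exact and preserves projectives. We use it to regard $\Z_\cG$ as a submodule of $\Z_\cF$. Induction from a subgroup $L$ is given by
\begin{equation}\label{ind}
(\Ind_L^GM)(G/K)=\bigoplus_{gL\in(G/L)^K}M(L/g^{-1}Kg).
\end{equation}
It is also exact and preserves projectives; see \cite{Sy}.

\begin{lemma}\label{standard}
Let $\cF$ be a family of subgroups of $G$.
\begin{enumerate}[\rm(a)]
\item Suppose that $G$ acts on an $n$-dimensional complex $X$ with $X^K$ contractible for all $K\in\cF$. If $\cd_{\cF\cap L}L\le m$ for all cell stabilisers $L$, then $\cd_\cF G\le m+n$.
\item If $\cF\subseteq\cG$ and $\cd_{\cF\cap K}K\le m$ for all $K\in\cG$, then $\cd_\cF G\le\cd_\cG G+m$.
\item Suppose that the members of $\cF$ are finitely generated and that $G$ is the union of an ascending sequence of subgroups $L_i$ with $\cd_{\cF\cap L_i}L_i\le m$. Then $\cd_\cF G\le m+1$.
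\item If $\cF$ is the union of an ascending sequence of families $\cF_i$ with $\cd_{\cF_i}G\le m$, then $\cd_\cF G\le m+1$.
\item Let $\pi\colon G\to Q$ be onto. If $\cF$ is the pull-back $\{K\le G\mid\pi(K)\in\cG\}$ of a family $\cG$, then $\cd_\cF G\le\cd_\cG Q$. If $\ker\pi$ is finite, then $\ucd G=\ucd Q$.
\item If $L\le G$, then $\cd_{\cF\cap L}L\le\cd_\cF G$. If $L$ has finite index and $\ucd L<\infty$, then $\ucd G<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) are \cite[Corollaries 4.1--4.3]{DPT}. Part (d) follows from the telescope sequence
\[
0\to\bigoplus\Z_{\cF_i}\to\bigoplus\Z_{\cF_i}\to\Z_\cF\to0.
\]
For (e), inflate a projective resolution from $Q$ to $G$. When the kernel is finite, the reverse inequality comes from evaluating a resolution at the subgroups containing the kernel. Part (f) follows from restriction and from Serre's construction; see \cite[Section 2]{L2}.
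\end{proof}

The next lemma is due to Smith and to Oliver \cite{O}. We include the standard proof.

\begin{lemma}\label{smith}
If $\cd_\cF G<\infty$, then $\cF$ is a Smith family. The converse holds when $G$ is finite.
\end{lemma}

\begin{proof}
Let $X$ be a finite dimensional model, and let $K\in\cF$ be normal of prime index in $K'$. By Smith's theorem, $K'/K$ fixes a point of the contractible complex $X^K$. Hence $K'\in\cF$.

Now let $G$ be finite and let $\cF$ be a Smith family. We build a model $X$ by treating the conjugacy classes in $\cF$ in order of decreasing size. Let $K$ be the next subgroup and put $W=N_G(K)/K$. Attaching cells of type $G/K$ adds free $W$-cells to $X^K$ and leaves the fixed sets already treated unchanged. So we can make $X^K$ an $(n-1)$-connected complex of dimension $n$, for some $n\ge2$.

Let $P$ be a non-trivial Sylow subgroup of $W$. The preimages of its non-trivial subgroups lie in $\cF$, so these subgroups have contractible fixed sets. The union $\Sigma$ of these fixed sets is contractible, since all their intersections are. Thus $C_*(X^K,\Sigma)$ is a complex of free $\Z P$-modules whose only homology is $H_n(X^K)$, in the top degree. It follows that $H_n(X^K)$ is projective over every Sylow subgroup, and hence over $W$. By the Eilenberg swindle we can make it free by adding free orbits of $n$-spheres. Attaching free orbits of $(n+1)$-cells along a basis then makes $X^K$ contractible.
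\end{proof}

\section{Finite extensions}

Bounds for $\ucd$ in terms of the lengths of chains of finite subgroups appear in \cite{KM,L2,MP}. In our application these lengths may be unbounded, so we use a smaller invariant. For a finite group $P$ with Frattini subgroup $\Phi(P)$, let $\phi(P)$ be the number of prime factors of $|P/\Phi(P)|$, counted with multiplicity.

\begin{lemma}\label{poset}
Let $\cG$ be a family of finite subgroups of a countable group, with $\phi(P)\le b$ for all $P\in\cG$. In the category of contravariant functors from the poset $\cG$ to abelian groups, the constant functor $\Z$ has projective dimension at most $b+1$.
\end{lemma}

\begin{proof}
Let $\cP\subseteq\cG$ be finite and closed under subgroups, and let $K<P$ lie in $\cP$. If $\Phi(P)\not\le K$, then the inequalities $J\le J\Phi(P)\ge K\Phi(P)$ contract the open interval $(K,P)$, as in \cite{Qu}. Otherwise this interval has dimension at most $b-2$. Adding subgroups in order of increasing size builds the order complex of $\cP_{>K}$ by coning off such intervals. Hence $\widetilde H^j(\cP_{>K};U)=0$ for all $j\ge b$ and all abelian groups $U$.

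Let $U_K$ be the functor on $\cP$ with value $U$ at $K$ and zero elsewhere. The cochain complex of the nerve gives
\[
\Ext^j_\cP(\Z,U_K)=\widetilde H^{j-1}(\cP_{>K};U),
\]
which vanishes for $j>b$. Every functor on $\cP$ has a finite filtration with factors of this form. So the constant functor on $\cP$, extended by zero to $\cG$, has projective dimension at most $b$. Exhaust $\cG$ by a sequence of such sets $\cP$ and apply the telescope sequence.
\end{proof}

We also need cohomology relative to the finite subgroups \cite{N}. If $X$ is a model for $\underline E\Gamma$, then the relative cohomology of a $\Z\Gamma$-module $U$ is $H^*(\Hom_\Gamma(C_*(X),U))$. St.~John-Green \cite{SJG} proved that the associated cohomological dimension, when finite, equals the Gorenstein cohomological dimension. By \cite[Theorem 2.20]{Ho} it is then the largest $n$ such that $H^n(\Gamma;F)\ne0$ for some free $\Z\Gamma$-module $F$.

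\begin{proposition}\label{finite}
Let $\Gamma$ be a countable group with $\phi(P)\le b$ for all finite $P\le\Gamma$.
\begin{enumerate}[\rm(a)]
\item If $\Gamma$ is finite and $\cG$ is a Smith family, then $\cd_\cG\Gamma\le b+1$.
\item If $N\le\Gamma$ has finite index, then $\ucd\Gamma\le\ucd N+b+1$.
\item For the family of finite subgroups, the constant Bredon module $\Q$ has projective dimension at most $\cd_\Q\Gamma+b+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (b) and (c), let $\cG$ be the family of finite subgroups. Let $X$ be a model for $E_\cG\Gamma$. The functors $K\mapsto C_j(X^K)$ form a projective resolution of $\Z$ over the poset $\cG$, with one representable summand for each cell. Mapping this resolution into a functor $M$ gives a cochain complex
\[
D^j(M)=\prod_{\dim\sigma=j}M(\Gamma_\sigma).
\]
By Lemma~\ref{poset} it is exact in degrees greater than $b+1$.

Now let $M$ be a Bredon module, viewed as the functor $K\mapsto M(\Gamma/K)$. Then $\Gamma$ acts on $D^*=D^*(M)$, and $(D^*)^\Gamma$ computes the Bredon cohomology $H^*_\cG(\Gamma;M)$. Each $D^j$ is a product of modules coinduced from trivial modules over finite subgroups. Let $Z\subseteq D^{b+1}$ be the module of cocycles.

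\smallskip\noindent\emph{Claim.} If $X$ is finite dimensional and $E\le\Gamma$ is finite, then $(D^*)^E$ is exact in degrees greater than $b+1$.

\smallskip
The cochains supported on cells with $|\Gamma_\sigma\cap E|\le i$ form a subcomplex. This gives a finite filtration of $D^*$, which splits $E$-equivariantly in each degree. For $J\le E$, let $M_J$ be the functor that agrees with $M$ on the subgroups $K$ with $K\cap E=J$ and vanishes elsewhere. The factors of the induced filtration of $(D^*)^E$ are finite products of complexes $D^*(M_J)^{N_E(J)}$. It suffices to treat these.

The group $J$ acts trivially on $D^*(M_J)$, and $W=N_E(J)/J$ freely permutes the cells with $\Gamma_\sigma\cap E=J$. So $D^*(M_J)$ is a bounded complex of cohomologically trivial $W$-modules. Its cocycle modules $Z^j$ fit into exact sequences
\[
0\to Z^j\to D^j(M_J)\to Z^{j+1}\to0\qquad(j\ge b+1).
\]
By descending induction, all these $Z^j$ are cohomologically trivial. The sequences therefore stay exact on $W$-invariants, which proves the claim.

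\smallskip
(a) Choose $X$ finite dimensional by Lemma~\ref{smith}, and apply the claim with $E=\Gamma$.

(b) We may assume that $d=\ucd N$ is finite, and choose $X$ finite dimensional by Lemma~\ref{standard}(f). By the claim, the sequence
\[
0\to Z\to D^{b+1}\to D^{b+2}\to\cdots
\]
stays exact under each functor $\Hom_\Gamma(C_i(X),-)$. Since $X$ is equivariantly contractible over every finite subgroup, the cohomology of $\Hom_\Gamma(C_*(X),D^j)$ is $(D^j)^\Gamma$, concentrated in degree zero. The resulting double complex gives
\[
H_\cG^{b+1+i}(\Gamma;M)\cong H^i(\Hom_\Gamma(C_*(X),Z))\qquad(i\ge1).
\]
It remains to see that the relative cohomological dimension of $\Gamma$, which is finite, is at most $d$. The $\Z N$-module $\Z$ has a resolution of length $d$ by summands of permutation modules with finite stabilisers. Hence the cohomology of $N$ with free coefficients vanishes above degree $d$. By Shapiro's lemma the same holds for $\Gamma$, and St.~John-Green's theorem gives the bound.

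(c) If $M$ takes values in $\Q$-vector spaces, then the $D^j$ are injective $\Q\Gamma$-modules. Thus $H_\cG^{b+1+i}(\Gamma;M)\cong H^i(\Gamma;Z)$ for $i\ge1$. So the constant module $\Q$ has a resolution of length at most $\cd_\Q\Gamma+b+1$ by summands of modules $F\otimes\Q$, with $F$ a free Bredon module. Such summands have projective dimension at most one.
\end{proof}

\section{Quotients by abelian normal subgroups}

In this section, $\Gamma$ is a countable group with $\ucd\Gamma\le d<\infty$, the subgroup $A\cong\Z^r$ is normal in $\Gamma$, and $Q=\Gamma/A$. Put $V=A\otimes\Q$. Pushing out the extension along $A\to\frac1{n!}A$ and $A\to V$ gives groups
\[
\Gamma=\Gamma_1\le\Gamma_2\le\cdots,\qquad\Gamma_\infty=\bigcup_n\Gamma_n,\qquad\Gamma_\infty/V=Q.
\]
Each $\Gamma_n$ contains $\Gamma$ with finite index, and the finite subgroups of $\Gamma_\infty$ embed in $Q$. We will use that a rational vector space, regarded as a group, has no homology in positive degrees with trivial torsion coefficients.

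\begin{lemma}\label{rational}
If there is a prime $p$ such that $Q$ has no element of order $p$, then $\cd_\Q Q\le d$.
\end{lemma}

\begin{proof}
Put $R=\Z_{(p)}$. The orders of the finite subgroups of $\Gamma_\infty$ are invertible in $R$. Hence $\cd_R\Gamma\le d$, and Serre's theorem on finite extensions \cite[Theorem 5.11]{Bi} gives $\cd_R\Gamma_n\le d$ for all $n$. Homology commutes with directed unions, so
\begin{equation}\label{modp}
H_j(Q;U)=H_j(\Gamma_\infty;U)=0\quad\text{for $j>d$ and every $\mathbb F_pQ$-module $U$.}
\end{equation}

Let $B_*$ be the complex of $A$-coinvariants of a projective resolution of $R$ over $R\Gamma$ of length $d$. It consists of projective $RQ$-modules, and its homology is $H_*(A;R)$. Let $I$ be the augmented complex, graded so that $I_0=R$ and $I_{j+1}=B_j$. Its homology is finitely generated and free over $R$, and lies in degrees at least two.

Let $C$ be the $(d+1)$-fold tensor power of $I$ over $R$, with the diagonal action. This is a bounded complex with $C_0=R$ and with $C_j$ projective over $RQ$ for $j>0$. Its homology is finitely generated and free over $R$, and lies in degrees greater than $d$. Over $R$, the complex $C$ is homotopy equivalent to its homology.

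Take a projective resolution $P\to R$ over $RQ$, and let $\theta$ be the composite $P\to R=C_0\subseteq C$. We show that $\theta$ becomes null-homotopic in $C\otimes\Q$. Put $C^\vee=\Hom_R(C,R)$, with the dual of $C_j$ in degree $-j$. Evaluation against $\theta$ defines a homomorphism
\[
t\colon T=H_0(P\otimes_{RQ}C^\vee)\longrightarrow R.
\]
The homology of $C^\vee/pC^\vee$ lies in degrees less than $-d$. By \eqref{modp} and the hyperhomology spectral sequence, $H_0(P\otimes_{RQ}C^\vee/pC^\vee)=0$. Since $C^\vee$ is torsion-free, it follows that $T=pT$. Therefore $t=0$.

The natural equivariant map $C\otimes\Q\to\Hom_R(C^\vee,\Q)$ is a quasi-isomorphism, because the homology of $C$ is finitely generated. As $\Q$ is injective over $R$, the group of homotopy classes of chain maps $P\to C\otimes\Q$ is therefore $\Hom_R(T,\Q)$. The class of $\theta$ corresponds to $t$, so it vanishes.

Thus the inclusion $\Q\to C\otimes\Q$ is zero in the derived category of $\Q Q$. It follows that $\Q$ is a direct summand of a shift of $(C/C_0)\otimes\Q$, which is a bounded complex of projectives. So $n=\cd_\Q Q$ is finite. Finally, choose a $\Q Q$-module $U$ with $H^n(Q;U)\ne0$. The top corner of the Lyndon--Hochschild--Serre spectral sequence gives $H^{n+r}(\Gamma;U\otimes\bigwedge^rA)\cong H^n(Q;U)$. Hence $n\le d$.
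\end{proof}

\begin{theorem}\label{quotient}
Let $b\ge1$. Suppose that $\phi(P)\le b$ for all finite $P\le Q$, and that some prime is not the order of an element of $Q$. Then $\ucd Q\le d+b+2$.
\end{theorem}

\begin{proof}
Proposition~\ref{finite}(b) gives $\ucd\Gamma_n\le d+b+1$ for all $n$. By Lemma~\ref{standard}(c) there is a model $Y$ for $\underline E\Gamma_\infty$ of dimension at most $d+b+2$. The group $V$ acts freely on $Y$, and $Q$ acts on $X=V\backslash Y$ with finite stabilisers.

Let $E\le Q$ be finite. Since $H^1(E;V)=H^2(E;V)=0$, it lifts to a finite subgroup $\widetilde E\le\Gamma_\infty$, and the lift is unique up to conjugation by $V$. Hence every $V$-orbit fixed by $E$ meets $Y^{\widetilde E}$ in exactly one $V^E$-orbit. So $X^E=V^E\backslash Y^{\widetilde E}$ is a classifying space for the rational vector space $V^E$.

It follows that the Bredon chain complex of $X$, tensored with $\Q/\Z$, resolves the constant module $\Q/\Z$. Its terms have projective dimension at most one, so $\Q/\Z$ has projective dimension at most $d+b+3$. By Lemma~\ref{rational} and Proposition~\ref{finite}(c), the constant module $\Q$ has projective dimension at most $d+b+2$. The sequence $0\to\Z\to\Q\to\Q/\Z\to0$ now gives the result.
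\end{proof}

\section{Isolated subgroups and commensurators}

We use the following case of a theorem of Wehrfritz \cite{W}. There is a function $j$ such that every virtually polycyclic group of Hirsch length at most $h$ without non-trivial finite normal subgroups has a normal poly-$\Z$ subgroup of index at most $j(h)$.

Fix integers $h\ge0$ and $b\ge1$, and a finite set $S$ of primes containing all primes up to $\max\{j(h),h+1\}$. A finite group is an \emph{$S$-group} if all primes dividing its order lie in $S$.

\begin{definition}
A subgroup $K\le N$ is \emph{isolated} in $N$ if $x^p\in K$ implies $x\in K$, for all $x\in N$ and all primes $p\notin S$.

A countable group is \emph{controlled} if its virtually polycyclic subgroups have Hirsch length at most $h$, and $\phi(P)\le b$ for every finite $S$-group $P$ that is a quotient of such a subgroup.
\end{definition}

Subgroups of controlled groups are controlled, and so are their quotients by virtually polycyclic normal subgroups. Conjugates and intersections of isolated subgroups are isolated.

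\begin{lemma}\label{up}
Let $K_0$ be a normal subgroup of finite index in $K\le N$. If $K_0$ is isolated in $N$, then $K/K_0$ is an $S$-group and $K$ is isolated in $N$.
\end{lemma}

\begin{proof}
The first assertion follows from Cauchy's theorem. Let $m=|K/K_0|$, and suppose that $x^p\in K$ with $p\notin S$. Then $x^{mp}\in K_0$, so $x^m\in K_0$. Since $m$ and $p$ are coprime, $x\in K$.
\end{proof}

\begin{lemma}\label{control}
Let $G$ be a countable group with $\ucd G\le h$ whose finite subgroups have order at most $f$. Then $G$ is controlled for some $b$ depending only on $h$, $f$ and $S$.
\end{lemma}

\begin{proof}
Let $K\le G$ be virtually polycyclic. Its Hirsch length equals its virtual cohomological dimension, so is at most $h$. Let $F$ be its largest finite normal subgroup, and let $K_0/F$ be a normal poly-$\Z$ subgroup of index at most $j(h)$ in $K/F$. The centraliser of $F$ in $K_0$ is a soluble normal subgroup of $K$ of index at most $f!\,j(h)$. Each of its subgroups is generated by $h+f$ elements.

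Let $P$ be a finite $S$-group that is a quotient of $K$. Then $\bar P=P/\Phi(P)$ has a soluble normal subgroup $R$ satisfying the same two bounds. The Fitting subgroup $T$ of $R$ is normal in $\bar P$, so $\Phi(T)\le\Phi(\bar P)=1$. Thus $T$ is a product of elementary abelian groups, and $|T|\le\prod_{p\in S}p^{h+f}$. As $R$ is soluble, $T$ contains its own centraliser in $R$. This bounds $|R|$, and hence $|\bar P|$.
\end{proof}

For $H\le N$, let $\cF[H]$ consist of the subgroups $K\le N$ with $[K:K\cap H]<\infty$. This is a family if $N$ commensurates $H$.

\begin{proposition}\label{comm}
Let $N$ be a controlled group with $\ucd N\le d$. Suppose that $N$ commensurates an isolated virtually polycyclic subgroup $H$ of Hirsch length $k$. Then
\[
\cd_{\cF[H]}N\le d+kc,\qquad\text{where }c=b+h|S|+3.
\]
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=0$, then $\cF[H]$ is the family of finite subgroups. So let $k>0$.

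\smallskip\noindent(1) \emph{A commensurated abelian subgroup.}
Among the torsion-free soluble subgroups of finite index in $H$, choose $H_0$ of least derived length. Subject to this, let the last non-trivial term $A$ of its derived series have least rank. Passing to a subgroup of finite index in $H_0$ preserves the derived length and replaces $A$ by a subgroup of finite index. So we may assume that $H_0$, and hence $A$, is normal in $H$. The same observation, applied to $H_0\cap gH_0g^{-1}$, shows that $N$ commensurates $A$. Conjugation therefore defines a linear action of $N$ on $V=A\otimes\Q$. Put $r=\dim V$, so that $1\le r\le h$.

Let $A_1/A$ be the largest finite normal subgroup of $H/A$, and let $m$ be its order. By Wehrfritz's theorem, $H/A_1$ has no element of prime order outside $S$. Since $H$ is isolated in $N$, so is $A_1$.

For $x\in A_1$ put $\log x=x^m\otimes\frac1m\in V$. These vectors generate a lattice $\Lambda$ between $A$ and $\frac1mA$. Given $g\in N$ and $x\in A_1$, let $n\ge1$ be least with $gx^ng^{-1}\in A_1$. All prime factors of $n$ lie in $S$, because $A_1$ is isolated. Moreover
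\[
g\cdot\log x=\tfrac1n\log(gx^ng^{-1}).
\]
Hence $N$ preserves $\Lambda\otimes\Z[S^{-1}]$.

\smallskip\noindent(2) \emph{An action on buildings.}
For $p\in S$, let $X_p$ be the product of the barycentrically subdivided Bruhat--Tits building of $\mathrm{PGL}(V\otimes\Q_p)$ with a line, on which $g$ translates by the $p$-adic valuation of $\det g$. Then $N$ acts on the complete CAT(0) complex $X=\prod_{p\in S}X_p$, which has dimension $r|S|$. The group $H$ preserves the lattice $A$, so it fixes a point. Each $K\in\cF[H]$ therefore has a finite orbit, and $X^K$ is non-empty and convex \cite[II.2.8]{BH}.

Let $L$ be a cell stabiliser. For $p\in S$, its determinants are $p$-adic units, so it preserves the types of vertices in the building. As it stabilises a simplex, it fixes a vertex, and hence preserves a $\Z_p$-lattice in $V\otimes\Q_p$. Intersecting these lattices with $\Lambda\otimes\Z[S^{-1}]$ gives an $L$-invariant lattice $\Lambda'\subseteq V$. Note that $A\le L$, since $A$ acts trivially on $V$.

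\smallskip\noindent(3) \emph{Passing to a quotient.}
Let $L'\le L$ be finitely generated and contain $A$. For a suitable $n\geq1$, the lattice $n\Lambda'$ lies in $A\cap g^{-1}Ag$ for all $g$ in a finite symmetric generating set of $L'$. Conjugation by these elements agrees with the linear action on $n\Lambda'$, so $n\Lambda'$ is normal in $L'$. Let $B$ be the intersection of the $L'$-conjugates of $A_1\cap L'$. It contains $n\Lambda'$. Thus $B$ is an infinite virtually abelian subgroup of $H\cap L'$ that is normal and isolated in $L'$.

Let $F$ be the largest finite normal subgroup of $B$. Then $B/F$ is crystallographic. Write $B_0/F$ for its translation subgroup. The finite group $B/B_0$ embeds in $\mathrm{GL}_r(\Z)$, so the primes dividing its order are at most $h+1$. As $B$ is isolated, all finite subgroups of $L'/B_0$ are $S$-groups. Theorem~\ref{quotient} therefore applies to $L'/F$ and its free abelian normal subgroup $B_0/F$. Together with Lemma~\ref{standard}(e), it gives
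\[
\ucd(L'/B)=\ucd(L'/B_0)\le d+b+2.
\]

The subgroup $\bar H=(H\cap L')/B$ is isolated and commensurated in the controlled group $L'/B$, and has Hirsch length less than $k$. The pull-back of $\cF[\bar H]$ is $\cF[H]\cap L'$. By induction,
\[
\cd_{\cF[H]\cap L'}L'\le d+b+2+(k-1)c.
\]
Parts (c) and (a) of Lemma~\ref{standard} take us from $L'$ to $L$ and from $L$ to $N$. They add at most $1+h|S|$ to the bound, which gives $d+kc$.
\end{proof}

\begin{theorem}\label{isolated}
Let $N$ be a controlled group with $\ucd N\le d$. Let $\cG$ be a Smith family of virtually polycyclic subgroups such that each member lies in an isolated member. Then
\[
\cd_\cG N\le e+h,\qquad\text{where }e=d+h(b+h|S|+3)+b+2.
\]
\end{theorem}

\begin{proof}
We prove by induction on $k\le h$ that $\cd_\cG N\le e+k$ if all members of $\cG$ have Hirsch length at most $k$.

Let $\cG'$ consist of the subgroups of the isolated members of $\cG$ of Hirsch length less than $k$. It may be empty, as it is for $k=0$; the constant module of an empty collection is understood to be zero. For an isolated $H\in\cG$ of Hirsch length $k$, let $N_H$ be its commensurator in $N$. Let $\cG_H$ consist of the subgroups of the isolated members of $\cG$ commensurable with $H$. This is a family of subgroups of $N_H$.

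\smallskip\noindent(1) \emph{The Smith condition holds for $\cG'$ in $N$ and for $\cG_H$ in $N_H$.}
Let $J$ be normal of prime index in $J'$, and let $K\in\cG$ be an isolated subgroup containing $J$. Then $K$ has finitely many $J'$-conjugates. Their intersection $K_0$ is isolated, contains $J$, and is normalised by $J'$. So $K_0J'$ lies in $\cG$, and it is isolated by Lemma~\ref{up}. Its Hirsch length is at most that of $K$. If $K$ is commensurable with $H$ and $J'\le N_H$, then $K_0J'$ is commensurable with $H$. This proves (1).

Since intersections of isolated subgroups are isolated, the induction hypothesis applies to $\cG'$ in $N$ and to $\cG_H\cap\cG'$ in $N_H$.

\smallskip\noindent(2) \emph{We have $\cd_{\cG_H}N_H\le e$.}
The family $\cG_H$ is contained in the family $\cF[H]$ of subgroups of $N_H$. By Proposition~\ref{comm} and Lemma~\ref{standard}(b), it suffices to prove that $\cd_{\cG_H\cap K}K\le b+2$ for all $K\in\cF[H]$. The group $H$ has finitely many $K$-conjugates. After multiplying $K$ by their intersection, we may assume by Lemma~\ref{up} that $K$ is isolated and commensurable with $H$.

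Choose a cofinal descending sequence $K_i$ among the isolated normal subgroups of finite index in $K$ that lie in $H$. Each $K/K_i$ is a finite $S$-group, and the members of $\cG_H$ between $K_i$ and $K$ define a Smith family in it. The pull-back of this family is
\[
\cG_i=\{J\le K\mid JK_i\in\cG_H\}.
\]
Proposition~\ref{finite}(a) gives $\cd_{\cG_i}K\le b+1$. Every isolated subgroup commensurable with $H$ contains some $K_i$, so $\cG_H\cap K$ is the ascending union of the $\cG_i$. Now (2) follows from Lemma~\ref{standard}(d).

\smallskip\noindent(3) \emph{Assembling the commensurability classes.}
Let $K\in\cG\smallsetminus\cG'$. The isolated members of $\cG$ containing $K$ all have Hirsch length $k$, and they are closed under intersection. So they lie in a single commensurability class. By \eqref{ind}, the natural map
\[
\bigoplus_H\Ind_{N_H}^N\bigl(\Z_{\cG_H}/\Z_{\cG_H\cap\cG'}\bigr)\longrightarrow\Z_\cG/\Z_{\cG'}
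\]
is an isomorphism, where the sum has one isolated $H\in\cG$ of Hirsch length $k$ for each $N$-orbit of commensurability classes. This is an algebraic form of the L\"uck--Weiermann push-out; compare \cite{LW,DP}.

By (2) and induction, the left hand side has projective dimension at most $e+k$. The module $\Z_{\cG'}$ has projective dimension at most $e+k-1$. Hence $\cd_\cG N\le e+k$.
\end{proof}

\section{Proofs of Theorems A and B}

It remains to obtain isolated subgroups from the Bredon finiteness condition.

\begin{lemma}\label{roots}
Let $U$ be a subgroup of a virtually polycyclic group $K$. For all but finitely many primes $p$, every $x\in K$ with $x^p\in U$ lies in $U$.
\end{lemma}

\begin{proof}
We use induction on the Hirsch length of $K$. If $K$ is finite, any $p$ not dividing $|K|$ will do. Otherwise, take a non-trivial free abelian normal subgroup $A$. Applying the induction hypothesis to $K/A$, we may assume that $x\in UA$. We have
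\[
UA/(U\cap A)=\bar A\rtimes\bar U,\qquad\bar A=A/(U\cap A),\quad\bar U=U/(U\cap A).
\]
Write the image of $x$ as $au$, with $a\in\bar A$ and $u\in\bar U$. The condition $x^p\in U$ becomes
\[
(1+u+\dots+u^{p-1})a=0.
\]
Let $T$ be the torsion subgroup of $\bar A$, and suppose that $p>|T|$ and $p-1>\operatorname{rank}\bar A$. The $p$-th cyclotomic polynomial is irreducible over $\Q$, so the operator above is invertible on $\bar A\otimes\Q$. Hence $a\in T$. Since $u^pa=a$ and $p>|T|$, we have $ua=a$. Then $pa=0$, so $a=0$ and $x\in U$.
\end{proof}

\begin{proposition}\label{fpone}
Let $\cF$ be a Smith family of virtually polycyclic subgroups of a group $G$ of type Bredon-$\FP_1$. Then $G$ is finitely generated and its finite subgroups have bounded order. For every sufficiently large finite set $S$ of primes, each member of $\cF$ lies in an isolated member.
\end{proposition}

\begin{proof}
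Since $\Z_\cF$ is finitely generated, there is a $G$-set $\Omega$ with finitely many orbits and stabilisers in $\cF$ such that $\Omega^K\ne\emptyset$ for all $K\in\cF$. By Schanuel's lemma, the kernel of the augmentation $\Z[\Omega^{(-)}]\to\Z_\cF$ is finitely generated. It is thus generated by finitely many differences $u-v$ of points of $\Omega$. For each of these, attach oriented edges along the orbit of the pair $(u,v)$. We obtain a $G$-graph $Y$ with finitely many orbits of cells, such that $Y^K$ is non-empty and connected for all $K\in\cF$.

As $Y$ is connected and its vertex stabilisers are finitely generated, $G$ is finitely generated. Every subgroup of prime power order lies in the Smith family $\cF$, so it fixes a vertex. The vertex stabilisers are virtually torsion-free and fall into finitely many conjugacy classes. Hence the orders of all these subgroups divide a fixed integer. By Sylow's theorem, so do the orders of all finite subgroups.

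Let $S$ contain the exceptional primes of Lemma~\ref{roots} for all inclusions of an edge stabiliser into an adjacent vertex stabiliser. There are finitely many such inclusions up to conjugacy. We show that each vertex stabiliser $G_v$ is isolated.

Suppose that $x^p\in G_v$ with $p\notin S$. Then $\langle x\rangle\in\cF$ by the Smith condition, so $x$ fixes a vertex $u$. Join $u$ to $v$ by a path fixed by $x^p$. If $x$ fixes one end of an edge of this path, then it fixes the edge, by the choice of $S$. So $x$ fixes the whole path, and $x\in G_v$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\cF$ is a Smith family and that $h=\ucd G$ is finite. Choose $S$ as in Proposition~\ref{fpone}, containing all primes up to $\max\{j(h),h+1\}$. By Lemma~\ref{control}, $G$ is controlled for some $b$. Theorem~\ref{isolated} gives $\cd_\cF G<\infty$.

Conversely, suppose that $\cd_\cF G<\infty$. Then $\cF$ is a Smith family by Lemma~\ref{smith}. Its members are subconjugate to finitely many virtually polycyclic groups, so $\ucd K$ is bounded for $K\in\cF$. Apply Lemma~\ref{standard}(b) to the family of finite members of $\cF$. It shows that $G$ acts on a finite dimensional contractible complex with finite stabilisers. The finite subgroups of $G$ have bounded order by Proposition~\ref{fpone}. A group with these two properties has a finite dimensional model for $\underline EG$, by \cite[Theorem B]{KM}; see also \cite[Theorem 1.10]{L2}.
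\end{proof}

\begin{proof}[Proof of Theorem A]
Since $G$ is finitely generated, it lies in $\mathbf H\mathfrak F$. The Kropholler--Mislin theorem gives a finite dimensional model for $\underline EG$, and Theorem B applies.

If $G$ is of type Bredon-$\FP_\infty$, evaluate a free resolution of $\Z_\cF$ of finite type at $G/1$. This resolves $\Z$ by finite sums of modules $\Z[G/K]$ with $K$ virtually polycyclic. These modules are of type $\FP_\infty$, and hence so is $G$.
\end{proof}

Virtually polycyclic groups lie in $\mathbf H\mathfrak F$, so a finite dimensional model for $E_\cF G$ places $G$ in $\mathbf H\mathfrak F$. Together with Lemma~\ref{smith}, this gives a converse to Theorem A.

\begin{corollary}
Let $\cF$ be a family of virtually polycyclic subgroups of a group $G$ of type Bredon-$\FP_\infty$. Then $G$ has a finite dimensional model for $E_\cF G$ if and only if $G\in\LHF$ and $\cF$ is a Smith family.\qed
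\end{corollary}

\begin{remark}\label{compare}
Let $\mX$ be a subgroup closed class of virtually polycyclic groups, and let $G\in\LHX$. The complexes in the definition of $\LHX$ are contractible, so $G\in\LHF$. Suppose that $K\in\mX$ is normal of prime index in $K'\le G$. By Smith's theorem, $K'$ has a fixed point in every action allowed in that definition. Since $K'$ is finitely generated, induction on its level in the hierarchy gives $K'\in\mX$. Thus the $\mX$-subgroups of $G$ form a Smith family, and Theorem A implies \cite[Theorem A]{NP} for $\mX$.
\end{remark}

\section{Changing the hypotheses}

We first show that the Bredon finiteness condition cannot be omitted from Theorem A, even for virtually abelian groups.

\begin{example}\label{crystal}
Let $\Lambda\le\Z^5$ consist of the vectors with coordinate sum zero, and let $C=\Lambda\rtimes A_5$. The differences of distinct basis vectors generate $\Lambda$ and form a single $A_5$-orbit. One of them is the sum of two others, so $\Lambda$ has trivial coinvariants and $C$ is perfect. Hence the proper subgroups of $C$ form a Smith family $\cP$.

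Take $k\ge3$ distinct primes $p_1,\dots,p_k$, with product $m$, and put $J_i=(m/p_i)\Lambda\rtimes A_5$. These subgroups generate $C$, while those with $i\ne l$ lie in $p_l\Lambda\rtimes A_5$. So in a model for $E_\cP C$, their fixed sets have empty intersection, and every smaller non-empty collection of them has contractible intersection. By the nerve theorem, the union of the fixed sets is homotopy equivalent to $S^{k-2}$. As $k$ is arbitrary, $\cd_\cP C=\infty$.
\end{example}

Next we show that Theorem B fails for type Bredon-$\FP_0$.

\begin{example}\label{fpzero}
Form a graph of groups with two vertex groups $C'$ and $C''$, both copies of $C$. Give it one edge for each proper subgroup of $C$, identifying the two copies of that subgroup. Let $G$ be its fundamental group, and let $\cF$ consist of the subgroups conjugate into $C'$. Then $G$ is of type Bredon-$\FP_0$, and $\ucd G\le5$ by Lemma~\ref{standard}(a).

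All proper subgroups of $C''$ lie in $\cF$. The group $C''$ itself does not, since it fixes no edge of the Bass--Serre tree. If $K\in\cF$ is normal of prime index in $K'$, then $K'$ fixes a vertex of the tree. It is not conjugate to the perfect group $C''$, so it lies in $\cF$. Thus $\cF$ is a Smith family. Restricting to $C''$ and using Example~\ref{crystal}, we find that $\cd_\cF G=\infty$.
\end{example}

Some restriction on the members of the family is also needed.

\begin{example}\label{thompson}
Thompson's group $F$ is torsion-free, of type $\FP_\infty$ and of infinite cohomological dimension \cite{BG}. Write $F=G/R$ with $G$ free of rank two, and let $\cF$ consist of the subgroups of $R$. Then $G\in\LHF$, the family $\cF$ is a Smith family, and $G$ is of type Bredon-$\FP_\infty$. In any model for $E_\cF G$, the fixed set of $R$ is a contractible free $F$-complex. So no model is finite dimensional.
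\end{example}

The families in Examples~\ref{crystal} and~\ref{fpzero} are not closed under all finite extensions. For families that are, we have not been able to decide whether type Bredon-$\FP_1$ can be omitted. The main case is the following, which is closely related to a question of Lafont \cite[46.4]{La}.

\begin{question}
Does every $\LHF$-group of type $\FP_\infty$ have a finite dimensional classifying space for the family of virtually cyclic subgroups?
\end{question}

\end{document}
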